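# Exact thresholds for the development of generalized synchronization on complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a node of a mutually coupled chaotic network is entrained in the sense of generalized synchronization (GS). The oscillators are nonlinear maps of Boole type and may differ from node to node. The network is any strongly connected weighted graph, and the coupling need not be weak. We compute the conditional Lyapunov exponent of each node and prove that its sign decides the auxiliary-system test for almost every initial condition. For identical maps with Lyapunov exponent Λ on an undirected graph, a node of degree $k$ is entrained at coupling $\Lambda/k$. Complete synchronization (CS) sets in at $\Lambda/\lambda_2$, where $\lambda_2$ is the algebraic connectivity. It follows that GS comes no later than CS on every connected graph except the complete one. For nonidentical maps, we show that a node can gain and lose entrainment a number of times exponential in the network size, and that this order of growth is optimal in the family considered.

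## I. Introduction

Coupled chaotic oscillators can be coherent in several ways. In CS their states coincide. In GS the state of one oscillator is determined by the signal it receives from the others. GS is usually detected by the auxiliary-system approach [1]: a replica of the oscillator is fed the same signal, and one asks whether the two converge. For CS on networks, the master stability function [2] gives a general linear theory, because the synchronous trajectory does not depend on the coupling. For GS the relevant trajectory is that of the whole unsynchronized network, and its statistics are generally unknown.

Guan, Wang, Gong, Li and Lai [3] simulated Lorenz and logistic networks; see also Ref. [4]. As the coupling grew, they observed partial GS, global GS, partial CS and finally CS. Hubs were entrained first in heterogeneous networks, and the less chaotic nodes first in homogeneous ones. Individual nodes also moved in and out of the entrained state. These conclusions rest on numerics and a heuristic linearization.

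Later work clarified that, under mutual coupling, passing the test need not give a function relating simultaneous states [5,6]. The test shows that a node is determined by the history of its input, and we use the term GS in this sense, as in Ref. [3]. Rigorous sufficient conditions are known on acyclic networks [7]. A rigorous description of hub dynamics is known for large, strongly heterogeneous networks, over exponentially long but finite times [8]. We know of no earlier exact entrainment thresholds for typical orbits of mutually coupled maps of nonconstant slope on general graphs.

In this paper we obtain such thresholds for maps of Boole type, a family with arbitrarily many parameters. The closest work is that of Shintani and Umeno [9]. They used the invariance of Cauchy laws to compute conditional exponents of a Boole map under one-way driving, and we take the choice of oscillator from them. Our results go further in three respects. First, the coupling is mutual and the graph is arbitrary, so the input of a node depends on its own past. Second, we prove that time averages converge along almost every network orbit. Known ergodic theorems for inner functions, such as those of Ref. [10], concern compositions of maps of one variable and do not cover this feedback. Third, the conclusion about the replica is global and does not require it to start near the node.

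Section II introduces the model and states the criterion for GS, which is proved in Sec. III. Sections IV and V treat identical and nonidentical oscillators. Section VI compares coupling strategies, and Sec. VII summarizes the results and their limits.

## II. An exact criterion for GS on networks

The local dynamics are maps

$$f(x)=ax+b_0+\sum_{m=1}^{d}\frac{b_m}{p_m-x},\qquad 0<a<1,\quad d\ge1,\quad b_1,\dots,b_d>0,\tag{1}$$

with $b_0$ real and distinct real poles $p_m$. They map the upper half-plane $\mathbb H$ into itself.

For $z\in\mathbb H$, let $\mathcal C_z$ be the Cauchy law with density $\operatorname{Im}z/(\pi|x-z|^2)$. A rational function $g$ that maps $\mathbb H$ into $\mathbb H$ and is real on the real axis sends $\mathcal C_z$ to $\mathcal C_{g(z)}$ [11]. The coordinate $\kappa_z(x)=(x-z)/(x-\bar z)$ turns $\mathbb R\cup\{\infty\}$ into the unit circle and $\mathcal C_z$ into the uniform measure.

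Let $\omega_1,\dots,\omega_d$ be the zeros of $f'$ in $\mathbb H$. Factoring $f'$ and applying Poisson's formula gives

$$\Lambda_f(z):=\int\ln f'\,d\mathcal C_z=\ln a+2\sum_m\ln\frac{|z-\bar\omega_m|}{|z-p_m|}.\tag{2}$$

We call $f$ *chaotic* if it has a fixed point $w\in\mathbb H$. In the coordinate $\kappa_w$ it is then a Blaschke product of degree $d+1$ fixing $0$, hence a uniformly expanding circle map. Its invariant law is $\mathcal C_w$, and its Lyapunov exponent is $\Lambda_f(w)>0$. For example, $ax-(1-a)/x$ has $w=i$ and exponent $2\ln(\sqrt a+\sqrt{1-a})$ [12].

Take a strongly connected network of $N\ge2$ nodes with weights $A_{jl}\ge0$ and $A_{jj}=0$. Put $k_j=\sum_lA_{jl}$ and $L=\operatorname{diag}(k_j)-A$. Node $j$ carries a map $f_j$ of the form (1), and

$$x(t+1)=F(x(t)),\qquad F_j(x)=\sum_lP_{jl}f_l(x_l).\tag{3}$$

The replica $x_j'$ receives the same input as node $j$, so

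$$x_j'(t+1)-x_j(t+1)=q_j\,[f_j(x_j'(t))-f_j(x_j(t))].\tag{4}$$

We consider the two forms of coupling used in Ref. [3].

* **Continuous coupling.** The maps act at integer times, and $\dot x=-\varepsilon Lx$ in between. The replica obeys $\dot x_j'=-\varepsilon\sum_lA_{jl}(x_j'-x_l)$. Then $P=e^{-\varepsilon L}$ and $q_j=e^{-\varepsilon k_j}$, for any $\varepsilon>0$.
* **Lattice coupling.** Here $P=I-\varepsilon L$ and $q_j=1-\varepsilon k_j$, for $0<\varepsilon<1/k_{\max}$.

In both cases $P$ is stochastic and $P^N$ has positive entries. Node $j$ is *entrained* if $x_j'(t)-x_j(t)\to0$. Global GS means that every node is entrained. CS means that $\max_{j,l}|x_j(t)-x_l(t)|\to0$.

**Theorem 1.** *Suppose that $F$ has a fixed point $z^*\in\mathbb H^N$. Then it is unique. Put*

$$\chi_j=\ln q_j+\Lambda_{f_j}(z_j^*).\tag{5}$$

*For Lebesgue almost every initial condition of the network and its replicas, the following hold for every $j$.*

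*(a) The sequence $x_j(t)$ is equidistributed with respect to $\mathcal C_{z_j^*}$, and the time average of $\ln f_j'(x_j(t))$ converges to $\Lambda_{f_j}(z_j^*)$.*

*(b) If $\chi_j<0$, node $j$ is entrained, and $t^{-1}\ln|x_j'(t)-x_j(t)|\to\chi_j$.*

*(c) If $\chi_j>0$, node $j$ is not entrained.*

We verify the existence of $z^*$ in each application below.

## III. Proof of the criterion

The letters $c$ and $C$ denote positive constants, which may depend on the network and the coupling.

### A. The complex fixed point

Let $D$ be the maximum of the hyperbolic distances in the coordinates of $\mathbb H^N$. By the Schwarz–Pick lemma, $F$ does not increase $D$. Since $f_l$ is not a Möbius map, the one-variable inequality is strict, and

$$\sum_lP_{jl}|f_l'(z_l^*)|\operatorname{Im}z_l^*<\sum_lP_{jl}\operatorname{Im}f_l(z_l^*)=\operatorname{Im}z_j^*.$$

Thus there are $r>0$ and $\theta<1$ such that $D(Fz,z^*)\le\theta D(z,z^*)$ whenever $D(z,z^*)\le r$.

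For a more distant $z$, compare with the point at distance $r$ from $z^*$ on a geodesic to $z$. This gives $D(Fz,z^*)\le D(z,z^*)-(1-\theta)r$. Consequently, for some $c_0>0$,

$$D(z,z^*)\le c_0n\quad\Longrightarrow\quad D(F^nz,z^*)\le Ce^{-c_0n}.\tag{6}$$

In particular, $z^*$ is unique and attracts all of $\mathbb H^N$.

### B. Time averages

By Fubini's theorem it suffices to prove (a) almost everywhere on each line $x+\mathbb R\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. All estimates in this subsection are uniform for $x$ in a bounded set.

Put $Z(t,\zeta)=F^t(x+\zeta\mathbf 1)$. Each component is rational in $\zeta$, maps $\mathbb H$ into $\mathbb H$, and is real on the real axis. Let $B$ be planar Brownian motion started at $i$ and stopped on the real axis. Its exit point $B_\infty$ has law $\mathcal C_i$, and we study the real orbit $x(t)=Z(t,B_\infty)$. Stopping arguments of the kind used below are classical in function theory [13].

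For any stopping time $\tau$, the law of $x_l(t)$, given the path up to $\tau$, is $\mathcal C_{Z_l(t,B_\tau)}$. The points $Z(t,i)$ stay in a compact subset of $\mathbb H^N$. Hence $x_l(t)$ has density at most $C$ times that of $\mathcal C_{z_l^*}$. In particular, for $R\ge1$,

$$\Pr\{|x_l(t)|\ge R\}+\Pr\{\operatorname{dist}(x_l(t),\text{poles of }f_l)\le1/R\}\le C/R.\tag{7}$$

If $|z|\ge R$, then $\mathcal C_z$ gives mass at least $1/2$ to $\{|x|\ge R\}$. Therefore also

$$\Pr\{|Z_l(t,B_\tau)|\ge R\}\le C/R.\tag{8}$$

Fix a node $j$ and put $g_t(\zeta)=\kappa_{z_j^*}(Z_j(t,\zeta))$.

**Lemma.** *Let $\varphi$ be a real function on the unit circle with mean zero, whose supremum norm and Lipschitz constant are at most $K$. Put $Y_t=\varphi(g_t(B_\infty))$. Then, for all $s,n\ge0$,*

$$|\mathbb E\,Y_sY_{s+n}|\le CK^2e^{-c_0n/8}.\tag{9}$$

*Proof.* We may assume that $n$ is large. Put $\delta=e^{-c_0n/4}$, so that $|g_s(i)|<1-\delta$ for every $s$. Let $\tau$ be the first time at which $|g_s(B_\tau)|=1-\delta$. It occurs before $B$ reaches the real axis.

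Let $h$ be the harmonic extension of $\varphi$ to the disc. Since $h(0)=0$, we have $|h(u)|\le2K|u|$. The conditional expectation of $Y_t$ at time $\tau$ is $h_t=h(g_t(B_\tau))$, so

$$\mathbb E\,Y_sY_{s+n}=\mathbb E\,(Y_s-h_s)Y_{s+n}+\mathbb E\,h_sh_{s+n}.\tag{10}$$

If $\xi$ has the Poisson distribution on the circle centered at $u\neq0$, then $\mathbb E\big|\xi-u/|u|\big|^2=2(1-|u|)$. The conditional variance of $Y_s$ is therefore at most $2K^2\delta$. This bounds the first term of (10) by $K^2\sqrt{2\delta}$.

For the second term, use $1-|\kappa_w(z)|^2\le4\operatorname{Im}z/\operatorname{Im}w$ to get $\operatorname{Im}Z_j(s,B_\tau)\ge c\delta$. We have $\operatorname{Im}f_l(z)\ge a_l\operatorname{Im}z$, and $P^N$ is positive. Hence

$$\operatorname{Im}Z_l(s+N,B_\tau)\ge c\delta\quad\text{for every }l.$$

By (8), outside an event of probability $C\delta$, all these coordinates also have modulus at most $1/\delta$. The hyperbolic distance satisfies $\cosh d(z,w)=1+|z-w|^2/(2\operatorname{Im}z\operatorname{Im}w)$. Outside that event, therefore,

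$$D(Z(s+N,B_\tau),z^*)\le3\ln(1/\delta)+C\le c_0(n-N).$$

Now (6) gives $|g_{s+n}(B_\tau)|\le Ce^{-c_0n}$. The second term of (10) is thus at most $CK^2(\delta+e^{-c_0n})$. ∎

The function $\ln f_j'$ is smooth on the circle except for logarithmic singularities at the poles. Its truncation $\min(\ln f_j',M)$ has Lipschitz constant at most $Ce^{M/2}$, and differs from it by at most $Ce^{-M/4}$ in $L^2$. Take $M=c_0n/16$ and use (9) together with the density bound. This gives $|\mathbb E\,Y_sY_{s+n}|\le Ce^{-cn}$ for the centered observable $\ln f_j'$ as well.

For either kind of observable we now have

$$\mathbb E\Big(\sum_{t<T}Y_t\Big)^2\le CT,\qquad \mathbb E\Big(\sum_{m^2\le t<(m+1)^2}|Y_t|\Big)^2\le Cm^2.$$

Chebyshev's inequality, applied at $T=m^2$ and to the intervening blocks, shows that for every $\eta>0$

$$\Pr\Big\{\Big|\sum_{t<T}Y_t\Big|>\eta T\text{ for some }T\ge T_0\Big\}\to0\quad\text{as }T_0\to\infty.\tag{11}$$

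Applying this to $\ln f_j'$ and to a countable dense family of Lipschitz functions proves (a).

### C. From the exponent to entrainment

Fix a network orbit satisfying (a), and drop the index $j$. Let $R_t(y)$ be the state at time $t$ of the replica started at $y$. This rational function maps $\mathbb H$ into $\mathbb H$, is real on the real axis, and satisfies

$$R_t(x(0))=x(t),\qquad J_t:=R_t'(x(0))=\prod_{s<t}qf'(x(s))=e^{\chi t+o(t)}.$$

Define

$$G_t(u)=\frac{J_t}{x(t)-R_t(x(0)-1/u)}.$$

This function also maps $\mathbb H$ into $\mathbb H$ and is real on the real axis, and $G_t(u)/u\to1$ at infinity. It therefore has the form $u+\text{const}+\sum_m\beta_m/(\pi_m-u)$ with $\beta_m>0$ and $\pi_m$ real. By Boole's theorem [14], every such function preserves Lebesgue measure. Thus, for every $\delta>0$,

$$\operatorname{Leb}\{u:\ |R_t(x(0)-1/u)-x(t)|>\delta\}=2J_t/\delta.\tag{12}$$

Take $\delta=t^2J_t$ and apply the Borel–Cantelli lemma. For almost every replica,

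$$\limsup_{t\to\infty}t^{-1}\ln|x'(t)-x(t)|\le\chi.\tag{13}$$

A related link between interior and boundary orbits of nonautonomous compositions is studied in Ref. [15].

For the lower bound, consider the divided difference

$$f[x,y]=\frac{f(x)-f(y)}{x-y}=a+\sum_m\frac{b_m}{(x-p_m)(y-p_m)}.$$

For fixed $M>1$, the function $\min(|f[x,y]|,M)$ extends continuously to all pairs of nearby points of the circle. Its value at $y=x$ is $\min(f'(x),M)\ge a$. Given $\eta>0$, we therefore have

$$|f[x,y]|\ge e^{-\eta}\min(f'(x),M)\tag{14}$$

whenever $x$ and $y$ are close enough on the circle.

Only countably many replicas ever coincide exactly with the node. For any other replica that converges to it, (4), (14) and (a) give

$$\liminf_{t\to\infty}t^{-1}\ln|x'(t)-x(t)|\ge\ln q+\int\ln\min(f',M)\,d\mathcal C_{z^*}-\eta.$$

The right side tends to $\chi$ as $M\to\infty$ and $\eta\to0$. This is impossible if $\chi>0$, which proves (c). Together with (13), it proves (b). ∎

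## IV. Coupled identical oscillators: the exact path toward CS

Let every node carry the same chaotic map $f$, with fixed point $w$ and Lyapunov exponent $\Lambda$. Let the graph be connected, undirected and unweighted, with second Laplacian eigenvalue $\lambda_2$. We use continuous coupling.

**Theorem 2.**

*(a) For almost every initial condition, node $j$ is entrained if $\varepsilon>\Lambda/k_j$ and is not entrained if $\varepsilon<\Lambda/k_j$.*

*(b) The initial conditions that lead to CS form a set of measure zero if $\varepsilon<\Lambda/\lambda_2$, and a set of positive measure if $\varepsilon>\Lambda/\lambda_2$.*

*(c) Unless the graph is complete, $\lambda_2\le k_{\min}$. The inequality is strict if $k_{\max}<N/2$.*

On every non-complete graph the path is therefore the following, where some intervals may be empty.

| Coupling | Behavior |
|---|---|
| $\varepsilon<\Lambda/k_{\max}$ | no node is entrained |
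| $\Lambda/k_{\max}<\varepsilon<\Lambda/k_{\min}$ | partial GS, spreading in order of decreasing degree |
| $\Lambda/k_{\min}<\varepsilon<\Lambda/\lambda_2$ | global GS, and almost surely no CS |
| $\varepsilon>\Lambda/\lambda_2$ | global GS, and CS on a set of positive measure |

The third regime is present on every connected graph with $k_{\max}<N/2$, whether it is scale-free, small-world, random or modular.

### A. Entrainment and the order of the thresholds

The point $z^*=w\mathbf 1$ is fixed by $F$. Hence $\chi_j=\Lambda-\varepsilon k_j$ at every coupling strength, and (a) follows from Theorem 1.

The inequality in (c) is due to Fiedler [16]. To see when it is strict, take a node of degree $k=k_{\min}$, and let $n=N-1-k\ge1$ be the number of its non-neighbors. Define $v$ to be $n$ at this node, $0$ on its neighbors and $-1$ on its non-neighbors. Then $v\perp\mathbf 1$ and

$$v^TLv=kn^2+E\le k(n^2+n)=k|v|^2,$$

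where $E$ counts the edges between neighbors and non-neighbors. Equality forces each neighbor to have degree at least $n+1=N-k$. This is impossible if $k_{\max}<N/2$.

### B. Absence of CS below the threshold

The value $\Lambda/\lambda_2$ is the linear stability threshold of Ref. [2]. Linear instability alone does not exclude convergence along stable directions, so we estimate the volume of the converging orbits.

Choose $\eta>0$ with $11\eta<\Lambda-\varepsilon\lambda_2$. Choose $M$ with $\int\ln\min(f',M)\,d\mathcal C_w>\Lambda-\eta$, and then a sufficiently small $\delta>0$. Let $f^\sharp$ be the derivative of $f$ as a circle map in the coordinate $\kappa_w$. It is positive and continuous, and $\int\ln f^\sharp\,d\mathcal C_w=\Lambda$.

Suppose that CS occurs on a set of positive measure. Away from the poles $F$ is a local diffeomorphism, so preimages of null sets are null, and we may discard an initial segment of the orbits. By Theorem 1(a) and (7), there is then a compact set $S$ of positive measure on which, for all $t\ge0$,

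$$\max_{j,l}|x_j(t)-x_l(t)|\le\delta,\qquad |x(t)|\le Ce^{\eta t},\tag{15}$$

$$\sum_{s<t}\ln\min(f'(x_1(s)),M)\ge(\Lambda-\eta)t-C,\qquad \sum_{s<t}\ln f^\sharp(x_1(s))\le(\Lambda+\eta)t+C.\tag{16}$$

Since $P$ is invertible and fixes $\mathbf 1$, the values $f(x_j(t))$ also differ from one another by $O(\delta)$. Here and below, the constants in $O(\delta)$ do not depend on $S$.

It follows that $x_1(t)$ is an $O(\delta)$-pseudo-orbit of $f$ on the circle. By the shadowing lemma for expanding maps, it stays within $O(\delta)$ of a true orbit. For large $T$, cover the circle by $Ce^{(\Lambda+3\eta)T}$ closed arcs of length $e^{-(\Lambda+3\eta)T}$. For each arc $J$, let $S_J$ consist of the points of $S$ that are shadowed in this way by an orbit starting in $J$.

Take $x,\tilde x\in S_J$. By induction, using (16) and the continuity of $f^\sharp$, their shadowing orbits are at most $Ce^{(\Lambda+2\eta)t-(\Lambda+3\eta)T}\le\delta$ apart for $t\le T$. Thus $x_1(t)$ and $\tilde x_1(t)$ are $O(\delta)$-close on the circle for these times.

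Put $d_t=f[x_1(t),\tilde x_1(t)]$. We claim that

$$f[x_j(t),\tilde x_j(t)]=d_t(1+O(\delta))\quad\text{for every }j.$$

Away from the poles, the divided difference is Lipschitz and bounded away from zero for nearby points, so the claim follows from (15). Near a pole $p$, the bounds on $x_j-x_1$ and $f(x_j)-f(x_1)$ give $(x_j-p)^{-1}=(1+O(\delta))(x_1-p)^{-1}$, and likewise for $\tilde x$. The term belonging to $p$ dominates the divided difference, so the claim holds there too.

The difference $\Delta=x-\tilde x$ therefore obeys

$$\Delta(t+1)=d_tP(I+O(\delta))\Delta(t),\qquad \prod_{t<T}|d_t|\ge ce^{(\Lambda-2\eta)T},$$

where the product bound comes from (14) and (16).

Write $\mathbb R^N=E_1\oplus E_2\oplus E_3$. Here $E_1=\mathbb R\mathbf 1$, the space $E_2$ is the eigenspace of $\lambda_2$, and $E_3$ is their orthogonal complement. The matrix $P$ acts as $1$ on $E_1$, as $e^{-\varepsilon\lambda_2}$ on $E_2$, and with strictly smaller norm on $E_3$. For small $\delta$, the matrices $P(I+O(\delta))$ preserve the cones

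$$|v_2+v_3|\le|v_1|\qquad\text{and}\qquad|v_3|\le|v_1+v_2|.$$

They multiply the dominant component by at least $e^{-\eta}$ in the first cone and $e^{-\varepsilon\lambda_2-\eta}$ in the second. Since $|\Delta(T)|\le Ce^{\eta T}$, we obtain

$$|\Delta(0)|\le\begin{cases}Ce^{-(\Lambda-4\eta)T},&\Delta(0)\in E_1,\\ Ce^{-(\Lambda-\varepsilon\lambda_2-4\eta)T},&\Delta(0)\in E_1\oplus E_2.\end{cases}$$

These bound the diameters of the sections of $S_J$ parallel to $E_1$ and to $E_1\oplus E_2$. By Fubini's theorem, the volume of $S_J$ is at most a constant times the product of the two bounds. Summing over the arcs,

$$\operatorname{Leb}(S)\le Ce^{-(\Lambda-\varepsilon\lambda_2-11\eta)T}\to0.$$

This contradiction proves the first half of (b).

### C. CS above the threshold

This is the usual positive-basin argument [17], with (11) supplying the required uniformity. Choose $0<3\eta<\varepsilon\lambda_2-\Lambda$. By (7) and (11), there is a constant $K$ with the following property. On every line $x+\mathbb R\mathbf 1$ with $|x|\le1$, with probability at least $1/2$, all $t\ge0$ satisfy

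$$\prod_{s<t}f'(x_1(s))\le Ke^{(\Lambda+\eta)t},\qquad\operatorname{dist}(x_1(t),\text{poles})\ge e^{-\eta t}/K.$$

Let $\rho_t$ be the distance from $x(t)$ to $E_1$. Suppose that $\rho_t$ is at most a small constant $c$ times the distance from $x_1(t)$ to the poles. Then $f[x_j,x_1]=f'(x_1)(1+O(c))$, and so

$$\rho_{t+1}\le e^{-\varepsilon\lambda_2+\eta}f'(x_1(t))\,\rho_t.$$

If $\rho_0\le c/K^2$, induction gives $\rho_t\le K\rho_0e^{-\eta t}$ for all $t$. Since $\rho_0$ is constant on each line, CS occurs on a set of positive measure. This completes the proof of Theorem 2. ∎

### D. The complete graph and partial CS

Suppose that nodes $j$ and $l$ have the same neighbors apart from each other. At each step, $x_j-x_l$ is then multiplied by $e^{-\varepsilon(k_j+A_{jl})}f[x_j,x_l]$. The Cauchy–Schwarz inequality gives $f[x,y]^2\le f'(x)f'(y)$. By Theorem 1(a), the two nodes synchronize almost surely when $\varepsilon(k_j+A_{jl})>\Lambda$.

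On the complete graph, CS thus occurs for $\varepsilon>\Lambda/N$, whereas entrainment begins only at $\Lambda/(N-1)$. The order of GS and CS is reversed.

On the complete bipartite graph $K_{2,n}$ with $n\ge3$, the two hubs synchronize for $\varepsilon>\Lambda/n$, before global GS sets in at $\Lambda/2$. Partial CS therefore need not come after global GS, as it did in the simulations of Ref. [3].

## V. Coupled nonidentical oscillators: topology vs local dynamics

### A. Maps with a common invariant law

Suppose that the maps $f_j$ share a fixed point $w\in\mathbb H$ but have different Lyapunov exponents $\Lambda_j$. The maps $a_jx-(1-a_j)/x$ are an example. Then $z^*=w\mathbf 1$. Under continuous coupling, on any strongly connected network, Theorem 1 gives the threshold

$$\varepsilon_j=\Lambda_j/k_j.\tag{17}$$

The competition between topology and local dynamics is decided by this ratio. Each node makes exactly one transition.

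### B. Oscillatory transition to GS

Now take $f_j(x)=a_jx-b_j/x$, with $0<a_j<1$ and $b_j>0$, and use lattice coupling. Each of these maps is chaotic. The point $z^*=i\gamma$ is fixed if

$$\gamma=Ps,\qquad s_j=a_j\gamma_j+b_j/\gamma_j.\tag{18}$$

Put $\gamma_-=\min_j2\sqrt{a_jb_j}$. For large $\gamma_+$, the map $\gamma\mapsto Ps$ preserves the box $[\gamma_-,\gamma_+]^N$. Brouwer's theorem gives a positive solution of (18), and Theorem 1 shows that it is unique.

By (2), $\chi_j=\ln q_j+2\ln(\sqrt{a_j}+\sqrt{b_j}/\gamma_j)$. Hence $\chi_j<0$ exactly when $\gamma_j>\sqrt{q_jb_j}/(1-\sqrt{q_ja_j})$. The quantity

$$U_j:=\sum_{l\ne j}P_{jl}s_l=(1-q_ja_j)\gamma_j-q_jb_j/\gamma_j$$

is an increasing function of $\gamma_j$. Substituting the critical value shows that

$$\chi_j\text{ has the same sign as }\ 2q_j\sqrt{a_jb_j}-U_j.\tag{19}$$

**Theorem 3.** *Consider this family under lattice coupling.*

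*(a) For every $n\ge1$, the parameters on a chain of $N=2n+2$ nodes can be chosen so that the last node switches between almost sure entrainment and almost sure non-entrainment at least $2^n$ times as $\varepsilon$ increases.*

*(b) On any network of $N$ nodes, each set $\{\varepsilon:\chi_j<0\}$ is a union of at most $5\cdot9^{2N+1}$ intervals.*

*Proof of (a).* On a logarithmic scale, $s_j$ is nearly a V-shaped function of $\gamma_j$. We compose these folds into a sawtooth, a device familiar from neural networks [18].

Label the nodes $0,\dots,m$, where $m=2n+1$. Write $\varepsilon=\Omega^{-v}$, with $v\in[1,2]$ and $\Omega$ large. We use only that $P_{j,j\pm1}\in[\varepsilon/2,\varepsilon]$ and $P_{jj}\ge1/2$.

Starting from $\sigma_0=0$, define functions of $v$ by

$$u_j=\sigma_{j-1}-v\quad(1\le j\le m),\qquad\sigma_j=\beta_j+|u_j-\alpha_j|\quad(1\le j<m).$$

For odd $j$, let $\alpha_j$ be the midpoint of the range of $u_j$. For even $j$, let it be the maximum of $u_j$. Choose $\beta_j<\alpha_j$ so low that $\sigma_j\le u_j-1$ throughout $[1,2]$.

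For odd $j<m$ the terms in $v$ cancel, and

$$u_{j+2}=\text{const}-|u_j-\alpha_j|.$$

Since $u_1=-v$, the function $u_m$ has $2^n$ linear pieces, each of which covers its whole range. This range has length $2^{-n}$. Denote its midpoint by $\beta$ and its maximum by $u_+$.

Choose the parameters

$$a_0=b_0=\tfrac12,\qquad a_j=\Omega^{\beta_j-\alpha_j},\ \ b_j=\Omega^{\beta_j+\alpha_j}\ \ (0<j<m),\qquad a_m=\tfrac12,\ \ b_m=2\Omega^{2\beta}.$$

For fixed $v$, consider the box

$$\tfrac12\le\gamma_0\le2,\qquad4^{-j}\Omega^{u_j}\le\gamma_j\le4^j\Omega^{u_j}\ \ (0<j<m),\qquad\Omega^\beta\le\gamma_m\le4^{m+1}\Omega^{u_+}.$$

On this box, $4^{-j}\Omega^{\sigma_j}\le s_j\le2\cdot4^j\Omega^{\sigma_j}$ for $j<m$. Hence

$$2\cdot4^{-j}\Omega^{u_j}\le P_{j,j-1}s_{j-1}\le\tfrac12\,4^j\Omega^{u_j}\qquad(1\le j\le m).\tag{20}$$

We check that $\gamma\mapsto Ps$ preserves the box when $\Omega$ is large.

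* For $0<j<m$, the other two terms of $(Ps)_j$ are positive and $O(\Omega^{u_j-1})$. This follows from $\sigma_j\le u_j-1$, and from $u_+\le u_m+1$ when $j=m-1$.
* At node $0$, we have $1\le s_0\le5/4$ and $s_1=o(1)$.
* At node $m$, we have $2\Omega^\beta\le s_m\le\frac12 4^{m+1}\Omega^{u_+}+2\Omega^\beta$, which suffices together with (20).

By Brouwer's theorem, the box contains the unique solution of (18). Equation (20) then shows that $U_m$ is comparable to $\Omega^{u_m}$. The other term in (19) lies between $\Omega^\beta$ and $2\Omega^\beta$.

At the $2^n+1$ endpoints of the linear pieces, $u_m-\beta$ alternates between $2^{-n-1}$ and $-2^{-n-1}$. For large $\Omega$, the sign of $\chi_m$ alternates as well. Theorem 1 gives (a).

*Proof of (b).* Put $H=U_j-2q_j\sqrt{a_jb_j}$. In the $2N+2$ real variables $(\varepsilon,\gamma,s,y)$, consider the equations

$$\gamma_ls_l=a_l\gamma_l^2+b_l\ \ (\text{all }l),\qquad\gamma=(I-\varepsilon L)s,\qquad y\,\varepsilon(1-\varepsilon k_{\max})H=1.$$

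Their degrees are at most $5$. By Milnor's theorem [19], a real algebraic set in $\mathbb R^p$ defined by polynomials of degree at most $k$ has at most $k(2k-1)^{p-1}$ connected components. Here the bound is $5\cdot9^{2N+1}$.

None of $\gamma_l$, $\varepsilon$, $1-\varepsilon k_{\max}$ and $H$ vanishes on this set, so their signs are constant on each component. By (19), $\{\varepsilon:\chi_j<0\}$ is the projection of the components on which all of them are positive. Each component projects to an interval. ∎

## VI. Effect of different coupling strategies

The normalized coupling of Refs. [3,4] divides each row of $A$ by the degree of the node. This makes every $k_j$ equal to $1$, and Theorem 1 applies unchanged.

For maps with a common invariant law, the thresholds become $\Lambda_j$ under continuous coupling and $1-e^{-\Lambda_j}$ under lattice coupling. The topology drops out. Identical oscillators are entrained simultaneously, and nonidentical ones in order of increasing Lyapunov exponent. Comparison with (17) shows that normalization multiplies each node's threshold by exactly its original degree.

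Theorem 3 also holds for normalized coupling, since the bounds on $P$ used in its proof remain valid.

## VII. Summary

For networks of Boole-type maps, one complex fixed point determines the long-time distribution of every node and decides whether that node is entrained. The result holds for almost every initial condition, with feedback, and without a limit of weak coupling or large degree.

For identical oscillators it proves, with exact thresholds, the path through partial and global GS toward CS that was observed in Ref. [3]. The complete graph is the only one on which CS precedes GS, and partial CS has no fixed place on the path. Entrainment is monotone in the coupling when the maps share an invariant law. Otherwise a node can switch exponentially many times.

The theorems do not cover the Lorenz and logistic oscillators simulated in Ref. [3], because the proofs rely on the invariance of the upper half-plane. We have also left open the critical case $\chi_j=0$. Above the CS threshold on a general graph, we have shown only that the basin has positive measure.

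## References

[1] H. D. I. Abarbanel, N. F. Rulkov and M. M. Sushchik, Phys. Rev. E **53**, 4528 (1996).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] S. Guan, X. Wang, X. Gong, K. Li and C.-H. Lai, *The development of generalized synchronization on complex networks*, arXiv preprint (2008); Chaos **19**, 013130 (2009).

[4] Y.-C. Hung, Y.-T. Huang, M.-C. Ho and C.-K. Hu, Phys. Rev. E **77**, 016202 (2008).

[5] O. I. Moskalenko, A. A. Koronovskii and A. E. Hramov, Phys. Rev. E **87**, 064901 (2013).

[6] J. Zhou, J. Chen, J. Lu and J. Lü, IEEE Trans. Autom. Control **62**, 3468 (2017).

[7] S. Čelikovský, V. Lynnyk, A. Lynnyk and B. Rehák, Kybernetika **59**, 437 (2023).

[8] T. Pereira, S. van Strien and M. Tanzi, J. Eur. Math. Soc. **22**, 2183 (2020); arXiv:1704.06163.

[9] M. Shintani and K. Umeno, arXiv:1606.00173 and arXiv:1701.01919.

[10] G. R. Ferreira and A. Nicolau, *Mixing and ergodicity of compositions of inner functions*, arXiv:2405.06411.

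[11] G. Letac, Proc. Amer. Math. Soc. **67**, 277 (1977).

[12] K. Umeno and K. Okubo, *Exact Lyapunov exponents of the generalized Boole transformations*, arXiv:1510.08569.

[13] B. Davis, Ann. Probab. **7**, 913 (1979).

[14] G. Boole, Phil. Trans. R. Soc. London **147**, 745 (1857).

[15] A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, arXiv:2203.06235.

[16] M. Fiedler, Czechoslovak Math. J. **23**, 298 (1973).

[17] J. C. Alexander, J. A. Yorke, Z. You and I. Kan, Int. J. Bifurcation Chaos **2**, 795 (1992).

[18] M. Telgarsky, *Representation benefits of deep feedforward networks*, arXiv:1509.08101.

[19] J. Milnor, Proc. Amer. Math. Soc. **15**, 275 (1964).
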